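\documentclass[journal=jctcce,manuscript=article]{achemso}
\usepackage{amsmath,amssymb,amsthm}
\SectionNumbersOn
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\one}{\mathbf{1}}

\title{A Provably Universal Model of Solubility in Diverse Solvents and Their Mixtures using Two Virtual Bonds per Molecule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Solubility in a new solvent or solvent blend depends on intermolecular interactions, and recent machine learning models include these explicitly. MolMerger does so with two virtual bonds placed by Gasteiger charges. However, it has not been known which solubility behavior a model of pair bonds can describe. Here, we let the bonds follow Boltzmann statistics and determine exactly which Gibbs energies result, for any number of bonds per molecule. Two is the only number for which the model is always thermodynamically stable and can also approximate every stable mixture. The resulting network, `ThermoMerger', can represent solubility to any accuracy across solutes, solvent blends and temperatures. In contrast, the equations behind HANNA, COGNAC and the original COSMO models have error floors that no network size removes, provided molecular sizes stay bounded. These are theorems on representational power. No model was trained, and no benchmark score is claimed.
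\end{abstract}

\section{INTRODUCTION}

The choice of solvent controls crystallization, purification and formulation in the pharmaceutical and chemical industries. The solvent is often a blend, and its composition and temperature change during a process. Only a small share of these conditions can be measured. A useful solubility model should therefore cover all of them with one set of parameters, and its answers should obey thermodynamics. Its equations should also be flexible enough that better data can lead to better predictions.

Ramani and Karmakar introduced MolMerger, which joins a solute and a solvent by two virtual bonds between their most oppositely charged atoms and passes the merged graph to a Graph Neural Network (GNN).\cite{molmerger} They reported a mean absolute error of 0.75 in LogS over 55 pure solvents, and named richer interactions and temperature as directions for improvement. Later regressors include FastSolv, DISSOLVR and EnSol.\cite{fastsolv,dissolvr,ensol} The SC$^3$ benchmark finds the best of 31 models at about five times the experimental noise and attributes the gap to representation.\cite{sc3} A second family of models learns a Gibbs energy, which makes its predictions thermodynamically consistent.\cite{gegnn,tennet,hanna,cognac} HANNA extends learned binary mixtures to blends by a geometric projection.\cite{hanna} COGNAC, the most accurate such model known to us, feeds learned atomic parameters to the UNIFAC equations, and its variant COGNAC-IMP uses the COSMOSPACE equations.\cite{cognac,unifac,cosmospace} These models have been assessed empirically. For a fixed list of components, a generic network can fit any Gibbs energy,\cite{hornik} and convexity can be imposed on a network.\cite{icnn} We know of no corresponding description of what pair interactions between molecules can fit.

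In this work, we give that description for statistical virtual bonds (Theorem~\ref{t:range}). It singles out two bonds per molecule (Theorem~\ref{t:two}) and extends MolMerger to a model that is universal over solvent blends and temperatures (Theorem~\ref{t:sol}). We then prove that the equations of the leading thermodynamic models are not universal, and that neither is any bond model which pairs sites according to a single charge (Theorem~\ref{t:floor}).

\section{METHODS}

\subsection{Target Quantities}

All energies are in units of $RT$. A liquid of $n\ge2$ components has mole fractions $x$ in the simplex $\Delta_n$, whose vertices $e_i$ are the pure liquids. We write $\one=(1,\dots,1)$, $H(x)=-\sum_i x_i\ln x_i$, and $\partial_w$ for the derivative in direction $w$. The excess Gibbs energy $g$ is continuous, with $g(e_i)=0$. When it is differentiable, the activity coefficients are
\begin{equation}
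\ln\gamma_i=\lambda_i[g]:=g+\partial_{e_i-x}\,g,\qquad\text{and}\qquad g=\sum_i x_i\ln\gamma_i .
\end{equation}
We call $g$ \emph{stable} if the Gibbs energy of mixing $g-H$ is convex. It has \emph{margin} $\kappa\in(0,1]$ if $g-(1-\kappa)H$ is convex. A liquid that demixes is described at equilibrium by a convex envelope, so its equilibrium Gibbs energy is also stable in this sense.

Let a solute $s$ form a pure solid with Gibbs energy of fusion $\Phi>0$. Let $y$ be a solute-free solvent blend and $x(t)=te_s+(1-t)y$. The mole-fraction solubility $S$ is the value of $t\in[0,1)$ that minimizes the Gibbs energy per mole of solvent.\cite{prausnitz} Up to a constant, this energy is
\begin{equation}\label{e:omega}
\Omega(t)=\frac{g(x(t))+t\ln t+(1-t)\ln(1-t)+t\Phi}{1-t}.
\end{equation}
We put $\mathrm{LogS}=\log_{10}S$. For $g\in C^1$ we have $\Omega'=(\alpha+\Phi)/(1-t)^2$, where $\alpha(t)=\ln t+\ln\gamma_s(x(t))$. Saturation thus means $\alpha(S)=-\Phi$.

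For a convex function $\varphi$, the value $\varphi(t)+(1-t)\varphi'(t)$ of its tangent at 1 is nondecreasing in $t$. Applied to $g-(1-\kappa)H$ along $x(t)$, this shows that $\alpha(t)-\kappa\ln t$ is nondecreasing, with $\kappa=0$ allowed for any stable $g$. Suppose that the true mixture has margin $\kappa$, and that a model has errors at most $\varepsilon_\gamma$ in $\ln\gamma_s$ and $\varepsilon_\Phi$ in $\Phi$. Its solubility $\hat S$ then satisfies $|\alpha(\hat S)-\alpha(S)|\le\varepsilon_\gamma+\varepsilon_\Phi$, so
\begin{equation}\label{e:cond}
|\log_{10}\hat S-\log_{10}S|\le\frac{\varepsilon_\gamma+\varepsilon_\Phi}{\kappa\ln10}.
\end{equation}

\subsection{Solute-solvent interactions: Statistical-Bond model}

A molecule of component $i$ takes part in $N_i>0$ virtual bonds. Its bond ends are distributed over $m$ site types according to a \emph{profile} $p_i\in\Delta_m$. A bond between types $a$ and $b$ has a finite energy $E_{ab}=E_{ba}$. The fraction of bond ends on component $i$ and the profile of the mixture are
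\[
\theta_i=\frac{N_ix_i}{\sum_jN_jx_j},\qquad p=\sum_i\theta_ip_i .
\]
A \emph{plan} $\pi$ is a nonnegative $m\times m$ matrix whose row sums and column sums both equal $p$. The free energy per bond end is
\begin{equation}\label{e:F}
F(p)=\frac12\min_\pi\Big\{\sum_{a,b}\pi_{ab}E_{ab}+I(\pi)\Big\},\qquad I(\pi)=\sum_{a,b}\pi_{ab}\ln\frac{\pi_{ab}}{p_ap_b}.
\end{equation}
A \emph{bond model} is a function
\begin{equation}\label{e:model}
\hat g(x)=\sum_ix_iN_i\,[F(p)-F(p_i)].
\end{equation}
These are the equations of quasi-chemical theory in its COSMOSPACE form.\cite{guggenheim,cosmospace} The next lemma collects their basic properties. The link to matrix scaling is due to B\"unger and Soares.\cite{bunger}

\begin{lemma}\label{l:basic}
For each $p\in\Delta_m$, the equations $\Gamma_a\sum_be^{-E_{ab}}p_b\Gamma_b=1$ have a unique positive solution, which is analytic in $p$ up to the boundary. Moreover,
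\begin{equation}\label{e:gamma}
F(p)=\sum_ap_a\ln\Gamma_a(p),\qquad \ln\hat\gamma_i=N_i\sum_ap_{ia}\ln\frac{\Gamma_a(p)}{\Gamma_a(p_i)},
\end{equation}
and $\Psi(p):=F(p)-\frac12H(p)$ is convex.
\end{lemma}

\begin{proof}
Sinkhorn's theorem states that a positive square matrix $A$ has a unique positive diagonal $D$ for which $DAD$ has unit row sums.\cite{sinkhorn} Applied to $e^{-E_{ab}}p_b$, it determines $\Gamma$ on the support of $p$. The equations then determine the other entries.

With $u=\ln\Gamma$, the logarithms of the equations have Jacobian $\mathrm{Id}+P$, where $P$ is stochastic and has a strictly positive column $b$. Suppose $Pv=-v$ with $v_a=\max|v|>0$. Row $a$ forces $v_b=-v_a$, and row $b$ then forces $v_b=v_a$, which is impossible. The implicit function theorem now gives analyticity.

The matrix $\pi^*_{ab}=p_ap_b\Gamma_a\Gamma_be^{-E_{ab}}$ is a plan. The braces in eq~\ref{e:F} equal $2\sum p_au_a+\sum\pi_{ab}\ln(\pi_{ab}/\pi^*_{ab})$, so $\pi^*$ is optimal and $F=\sum p_au_a$. Differentiating $\sum\pi^*_{ab}=1$ gives $\sum p_a\,du_a=0$. Hence $dF=\sum u_a\,dp_a$, which gives $\ln\hat\gamma_i$. Finally,
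\begin{equation}\label{e:psi}
2\Psi(p)=\min_\pi\sum_{a,b}\pi_{ab}\Big(E_{ab}+\ln\frac{\pi_{ab}}{p_a}\Big).
\end{equation}
The sum is jointly convex in $(\pi,p)$ and the constraints are linear, so $\Psi$ is convex.
\end{proof}

It is convenient to work per bond end, writing $g(x)=(\sum_iN_ix_i)f(\theta)$. The degree-one homogeneous extensions of $g$ and $f$ differ by a linear change of variables. Therefore $g$ is convex in $x$ exactly when $f$ is convex in $\theta$, and $\ln\gamma_i=N_i\lambda_i[f]$. Let $f^\circ=f-\sum_i\theta_if(e_i)$, an operation that removes affine terms. A bond model corresponds to $\hat f=(F\circ p)^\circ$, and every affine map $p:\Delta_n\to\Delta_m$ defines a bond model through $p_i=p(e_i)$.

\subsection{Model Description}

ThermoMerger consists of the following components:
\begin{itemize}
\item A graph encoder, such as AttentiveFP,\cite{xiong} that maps each molecule to an embedding $z$.
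\item A Multi-Layer Perceptron (MLP) with softmax output that gives the profile $p(z,T)$.
\item An MLP with exponential output that gives $\hat\Phi(z,T)>0$.
\item A bond layer, eq~\ref{e:gamma}, with one symmetric matrix $E$ and $N_i=2$ for all molecules.
\item A readout that solves $\hat\alpha(t)=-\hat\Phi$.
\end{itemize}
As in MolMerger, each molecule takes part in two virtual bonds and is described by its structure alone. The bonds now also join solvent to solvent and solute to solute, and they redistribute as the composition changes.

\subsection{The Donor-Acceptor Ring}

The main construction uses only two energy values. Donor and acceptor types alternate around a ring, and the balance of bond ends leaves one degree of freedom. Minimizing the energy over it computes a maximum of affine functions.

Let $\ell_1,\dots,\ell_k$ ($k\ge2$) be affine functions on $\Delta_n$ with $|\ell_j|\le V$, and put $\ell_0=\ell_k$. Let $\xi:\Delta_n\to\Delta_n$ be affine. Choose $0<\eta<1$ and a positive $M\ge8kV/\eta$, and put $\beta=\eta/(2k)$. We use $m=n+2k$ types, namely cores $C_i$, donors $D_j$ and acceptors $A_j$, with
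\begin{equation}\label{e:ring}
p_{C_i}=(1-\eta)\xi_i(\theta),\qquad p_{D_j}=\beta,\qquad p_{A_j}=\beta+\frac{\ell_j(\theta)-\ell_{j-1}(\theta)}{M}.
\end{equation}
These entries sum to 1, and $|p_{A_j}-\beta|\le\beta/2$. The bonds $C_iC_i$, $D_jA_j$, and $D_jA_{j+1}$ for $j<k$ have energy 0. All other bonds, including the ring-closing bond $D_kA_1$, have energy $M$. Let $W=\Delta_n-\Delta_n$ be the set of differences of compositions.

\begin{lemma}\label{l:ring}
For every $\theta$,
\[
\Big|\Psi(p(\theta))+\ell_k(\theta)-\max_j\ell_j(\theta)\Big|\le\eta\ln m+me^{-M/2}.
\]
The function $H(p(\theta))-(1-\eta)H(\xi(\theta))$ has derivative at most $\eta$ in absolute value along every $w\in W$.
\end{lemma}

\begin{proof}
Let $\ell_r$ be largest at $\theta$, and put $b_j=(\ell_r-\ell_j)/M\in[0,\beta/2]$. Form a symmetric matrix with entries $b_j$ on $D_jA_{j+1}$ (cyclically), $\beta-b_j$ on $D_jA_j$, and $p_{C_i}$ on $C_iC_i$. The row of $A_j$ sums to $\beta-b_j+b_{j-1}=p_{A_j}$, so this is a plan. Its energy is $2Mb_k$, and the logarithms in eq~\ref{e:psi} are nonpositive. Hence $\Psi\le\ell_r-\ell_k$.

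For the lower bound, put $u_{A_j}=M/2$ for $j\le r$ and $u_{A_j}=-M/2$ for $j>r$. Put $u_{D_j}=-u_{A_j}$ and $u_{C_i}=0$. Then $\tilde E_{ab}=E_{ab}-u_a-u_b\ge0$ for all pairs, and telescoping gives $\sum_ap_au_a=\ell_r-\ell_k$. Jensen's inequality, applied to each row in eq~\ref{e:psi}, yields
\[
2\Psi\ge2(\ell_r-\ell_k)-\sum_ap_a\ln\sum_be^{-\tilde E_{ab}} .
\]
The ring types have total weight $\eta$, and their inner sums are at most $m$. For a core, the inner sum is at most $1+me^{-M/2}$. This proves the first claim.

Since $\sum_jp_{A_j}$ is constant, the derivative in the second claim is $-\sum_j(\partial_wp_{A_j})\ln(p_{A_j}/\beta)$. Its absolute value is at most $k\beta\ln2\le\eta$.
\end{proof}

Activity coefficients are derivatives, and we want them down to infinite dilution. For $0<\delta<1$, let $\xi_\delta(\theta)=(1-\delta)\theta+\delta\one/n$.

\begin{lemma}\label{l:C1}
Let $Q$ be convex and $C^1$ on $\Delta_n$, and let $f=Q+\frac12H\circ\xi_\delta$. Put
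\[
\omega(h)=\max\{|\partial_wQ(\theta)-\partial_wQ(\theta')|:\ w\in W,\ \theta-\theta'\in hW\}.
\]
For every small $h$ there is a ring model with $m=O(h^{-(n-1)})$ and $M=O(h^{-(n+1)}\ln(1/h))$ such that
\[
\max_{i,\theta}\big|\lambda_i[\hat f]-\lambda_i[f^\circ]\big|=O(\omega(h)+h).
\]
The constants depend only on $n$, $\delta$, and a bound on $Q$ and its first derivatives.
\end{lemma}

\begin{proof}
Choose $k=O(h^{-(n-1)})$ nodes such that every $\theta$ differs from some node by an element of $hW$. Let $\ell_j$ be the tangent planes of $Q$ at the nodes, so that $0\le Q-\max_j\ell_j\le h\omega(h)$. Use eq~\ref{e:ring} with
\[
\xi=\xi_\delta,\qquad \eta=h^2/\ln m,\qquad M=\max\{8kV/\eta,\ 2\ln(m/h^2)\}.
\]
By Lemmas~\ref{l:basic} and~\ref{l:ring}, $\hat Q=\Psi\circ p+\ell_k$ is smooth and convex, and $|\hat Q-Q|\le h\omega(h)+2h^2$.

If all $\theta_i\ge h$, then $\theta\pm hw\in\Delta_n$ for $w\in W$. Convexity gives
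\[
\partial_w\hat Q(\theta)\le\frac{\hat Q(\theta+hw)-\hat Q(\theta)}{h}\le\partial_wQ(\theta)+3\omega(h)+4h,
\]
and the same holds for $-w$. With the second claim of Lemma~\ref{l:ring}, it follows that the derivatives of $F\circ p+\ell_k$ and $f$ agree to $O(\omega(h)+h)$ at these points.

To reach the boundary, replace $p(\theta)$ by the affine map $p((1-nh)\theta+h\one)$. The argument moves by an element of $nhW$, and $\omega(nh)\le n\omega(h)$. Hence, after removal of an affine term, the new $F\circ p$ differs from $f$ by a function $d$ with $|\partial_wd|=O(\omega(h)+h)$ on all of $\Delta_n$. The identity $\lambda_i[d^\circ]=d(\theta)-d(e_i)+\partial_{e_i-\theta}d$ completes the proof.
\end{proof}

\section{RESULTS AND DISCUSSION}

\subsection{The Exact Range of Bond Models}

Put $B(x)=\frac12(\sum_iN_ix_i)H(\theta)$. This is the excess Gibbs energy in the limit where each component bonds only to itself.

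\begin{theorem}\label{t:range}
Fix $N_1,\dots,N_n>0$. An excess Gibbs energy $g$ is a uniform limit of bond models with these bond numbers if and only if $g-B$ is convex. If such a $g$ is $C^1$ on $\Delta_n$, the models can be chosen so that every $\ln\hat\gamma_i$ converges to $\ln\gamma_i$ uniformly, including at infinite dilution.
\end{theorem}

\begin{proof}
Per bond end, the condition says that $f-\frac12H$ is convex.

For necessity, take any bond model and give each component its own copy of every site type, with unchanged energies. The copies inherit their values of $\Gamma$, so $F$ is unchanged. The mixed profile now has entropy $H(\theta)+\sum_i\theta_iH(p_i)$. Thus $\hat f-\frac12H$ equals $\Psi\circ p$ plus an affine function, and is convex by Lemma~\ref{l:basic}. Convexity passes to limits.

For sufficiency, approximate the continuous convex function $f-\frac12H$ uniformly by a finite maximum of affine functions. Apply Lemma~\ref{l:ring} with $\xi(\theta)=\theta$, and let $\eta\to0$ and $M\to\infty$. Up to an affine term, $F\circ p=\Psi\circ p+\frac12H\circ p$ tends uniformly to $\max_j\ell_j+\frac12H$. Hence $\hat f$ can be made arbitrarily close to $f^\circ=f$.

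If $f$ is $C^1$, apply Lemma~\ref{l:C1} to $Q=(f-\frac12H)\circ\xi_\delta$. This approximates $\lambda_i[(f\circ\xi_\delta)^\circ]$ to any accuracy, and $f\circ\xi_\delta\to f$ in $C^1$ as $\delta\to0$.
\end{proof}

Pair bonds therefore impose only a lower bound on curvature. Subject to it, they reproduce arbitrary ternary and higher terms. If a combinatorial term $g^{\rm C}$ is added, as in COGNAC-IMP, the theorem applies to $g-g^{\rm C}$. It then gives the exact range of those equations when the number of site types is unrestricted.

\subsection{Why Two Virtual Bonds}

\begin{theorem}\label{t:two}
(a) All bond models with bond numbers $N_1,\dots,N_n$ are stable if and only if every $N_i\le2$.

(b) They approximate every stable mixture if and only if every $N_i\ge2$. If some $N_i<2$, they fail even for some analytic mixture with positive margin.

Consequently, their limits are exactly the stable mixtures if and only if every $N_i=2$.
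\end{theorem}

\begin{proof}
In the interior of the simplex,
\[
-\partial_w^2B=\frac12\Big[\sum_i\frac{N_iw_i^2}{x_i}-\frac{(\sum_iN_iw_i)^2}{\sum_iN_ix_i}\Big]=\frac12\min_{\tau\in\mathbb R}\sum_iN_ix_i\Big(\frac{w_i}{x_i}-\tau\Big)^2 .
\]
This is nondecreasing in each $N_i$, and $B=H$ when all $N_i=2$. Hence $H-B$ is concave if all $N_i\le2$ and convex if all $N_i\ge2$. Both ``if'' statements follow from Theorem~\ref{t:range} and the identity $g-B=(g-H)+(H-B)$.

As $x_i\to0$ with the other fractions bounded below,
\[
\partial_w^2(H-B)=(N_i/2-1)\,w_i^2/x_i+O(1).
\]
If $N_i>2$, then $g=B$ is unstable. It is a limit of bond models, so some bond model is unstable. If $N_i<2$, the stable function $g=H$ lies outside the range in Theorem~\ref{t:range}, which is a closed set. But $H$ is a uniform limit of functions $(1-\kappa)\hat g$ with $\hat g$ a two-bond model. These are analytic and have margin $\kappa$, and some of them must also lie outside the range.
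\end{proof}

The ``if'' part of (a) agrees with the classical fact that coordination number two describes a one-dimensional chain, which does not demix.\cite{guggenheim,pelton} The main new point is that two bonds impose no other restriction.

\subsection{Solubility in Diverse Solvents}

Let the embeddings lie in a compact set $Z\subset\mathbb R^d$, and let $T$ range over a compact interval. We regard a mixture as a probability measure on $Z$, with the Wasserstein distance. We assume that the true $g(x,T)$ and $\Phi(z,T)>0$ are continuous, and that $g$ is stable on every finite set of molecules. For a finite library, continuity with respect to the embeddings only requires that the encoder tell the molecules apart.

\begin{theorem}\label{t:sol}
(a) For all values of its parameters, ThermoMerger gives a stable liquid and exactly one solubility $\hat S\in(0,1)$ for each solute, blend and temperature.

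(b) Let $\mathcal C$ be a compact set of conditions (solute, blend, temperature) at which the true solubility is unique and positive. For every $\varepsilon>0$, a single ThermoMerger network has error at most $\varepsilon$ in LogS throughout $\mathcal C$. No bound on the number of components in the blends is needed.
\end{theorem}

\begin{proof}
(a) Stability is Theorem~\ref{t:two}. It makes $\hat\alpha$ nondecreasing. By Lemma~\ref{l:basic}, $\hat\alpha$ is analytic on $(0,1]$ and runs from $-\infty$ to 0. It is therefore strictly increasing and takes the value $-\hat\Phi$ once.

(b) We first approximate $g$ uniformly. Choose reference molecules $z_1,\dots,z_n$ and a continuous partition of unity $\phi_i$ on $Z$, with $\phi_i$ supported within distance $r$ of $z_i$. On mixtures of the reference molecules, $Q=(g-H)/2$ is continuous in $(x,T)$ and convex in $x$. Average $Q((1-\delta)x+\delta v,T)$ over $v$, using a smooth density with compact support in the interior of $\Delta_n$. For small $\delta$, the result is uniformly close to $Q$, is convex in $x$, and has $x$-derivatives continuous in $(x,T)$. Use its tangent planes at a fine, fixed set of nodes in Lemma~\ref{l:ring}. As in Theorem~\ref{t:range}, we obtain one matrix $E$ and continuous profiles $p_i(T)$ whose two-bond model $\hat g_n$ is as close to $g$ as we wish, uniformly in $T$.

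Now put $p(z,T)=\sum_i\phi_i(z)p_i(T)$. For any mixture $x$, let $\tilde x$ be the reference mixture with $\tilde x_i=\int\phi_i\,dx$. It lies within distance $r$ of $x$ and has the same mixed profile. By eq~\ref{e:model},
\[
\hat g(x)=\hat g_n(\tilde x)-\int\hat g_n(\phi_1(z),\dots,\phi_n(z))\,dx(z).
\]
By uniform continuity of $g$, for small $r$ the first term is close to $g(x)$, and the integrand is close to the pure-liquid value 0. Thus $\hat g$ approximates $g$ uniformly. MLPs approximate continuous functions uniformly on compact sets.\cite{hornik} Apply this to $\ln\Phi$ and, after mixing $p$ with a little of the uniform profile, to $\ln p$. Since $F$ is uniformly continuous, we obtain networks with $\hat g\to g$ and $\hat\Phi\to\Phi$ uniformly.

Suppose that each of these networks had an error above $\varepsilon$ at some condition in $\mathcal C$. Pass to a subsequence along which the conditions converge. The true and predicted numerators in eq~\ref{e:omega} then converge, uniformly on $[0,1]$, to the numerator at the limiting condition. That numerator equals $\Phi>0$ at $t=1$, so the minimizers stay away from 1. Each of their accumulation points therefore minimizes the limiting $\Omega$. By uniqueness, the true and predicted solubilities converge to the same positive number, a contradiction.
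\end{proof}

The construction consults $g$ only on the reference molecules, while the guarantee also covers solvents outside that set. It allows partial miscibility, in which case $S$ is the overall solute fraction of the liquid. For smooth mixtures we can also bound the size of the model.

\begin{proposition}\label{p:rate}
Fix $n$ and $T$, and let $g\in C^2(\Delta_n)$ have margin $\kappa$. A two-bond model with $O(\varepsilon^{-(n-1)})$ site types and energies $O(\varepsilon^{-(n+1)}\ln(1/\varepsilon))$ reproduces all $\ln\gamma_i$ within $\varepsilon$. Given the exact $\Phi$, its LogS error is at most $\varepsilon/(\kappa\ln10)$ for all blends and all $\Phi>0$.

On the class of $C^2$ mixtures with $|\partial_w^2g|\le\|w\|_1^2/4$, this model can be specified by $O(\varepsilon^{-(n-1)}\ln(1/\varepsilon))$ bits. Any method that reproduces $\ln\gamma_i$ within $\varepsilon$ on this class needs at least a constant times $\varepsilon^{-(n-1)}$ bits.
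\end{proposition}

\begin{proof}
Define $Q$ by
\[
2Q=g-H\circ\xi_\delta=[g-(1-\kappa)H]\circ\xi_\delta+[g-g\circ\xi_\delta-\kappa H\circ\xi_\delta].
\]
The first term is convex. By the Cauchy--Schwarz inequality, $-\partial_w^2(H\circ\xi_\delta)\ge(1-\delta)^2\|w\|_1^2$. The second derivatives of $g-g\circ\xi_\delta$ tend uniformly to 0 with $\delta$, so the second term is convex for some fixed $\delta>0$. Lemma~\ref{l:C1} applies with $\omega(h)=O(h)$, and eq~\ref{e:cond} gives the LogS bound.

On the stated class, $Q$ is convex with $\delta=1/2$, and all constants depend only on $n$. Rounding the $nk$ vertex values of the $\ell_j$ to multiples of $h^2$ adds only $h^2$ to the bound on $|\hat Q-Q|$. This gives the upper bound on bits.

The lower bound is the standard packing argument.\cite{kt} Place of order $h^{-(n-1)}$ disjoint balls of radius $h$ inside the simplex. On each, put a fixed small smooth bump, rescaled to width $h$ and multiplied by $\pm h^2$. Every choice of signs lies in the class. For two different choices, some $\ln\gamma_i-\ln\gamma_j=\partial_{e_i-e_j}g$ differs by at least a constant times $h$. When $h$ is a large enough multiple of $\varepsilon$, each choice needs its own description.
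\end{proof}

\subsection{Comparison with Current Models}

We consider three families, with arbitrary parameters and arbitrarily many site types.

\emph{Projection models}, such as HANNA,\cite{hanna} combine binary functions by the Muggianu rule
\[
\hat g=\sum_{i<j}\frac{x_ix_j}{X_{ij}(1-X_{ij})}\,\hat g_{ij}(X_{ij}),\qquad X_{ij}=\frac{1+x_i-x_j}{2}.
\]

\emph{UNIFAC models}, such as COGNAC,\cite{cognac,unifac} have a residual part given by eq~\ref{e:model}, with surface areas $q_i$ in place of $N_i$ and with $F$ replaced by $-\sum_ap_a\ln\sum_bp_b\psi_{ba}$, where $\psi_{ba}>0$.

\emph{Charge-ordered models} are bond models whose types can be ordered so that
\begin{equation}\label{e:monge}
E_{a+1,b+1}-E_{a+1,b}-E_{a,b+1}+E_{ab}\ge0 .
\end{equation}
Their energy is lowest when the most positive sites pair with the most negative ones, so they are the statistical version of the MolMerger charge rule. Eq~\ref{e:monge} holds for Coulomb products of charges and for the misfit energy $(\sigma+\sigma')^2$. It also holds for the hydrogen-bond term $a(\sigma)d(\sigma')+a(\sigma')d(\sigma)$, since $a(\sigma)=\max(0,\sigma-\sigma_{\rm hb})$ and $d(\sigma)=\min(0,\sigma+\sigma_{\rm hb})$ are nondecreasing. The family thus contains the original, single-profile COSMO-RS and COSMO-SAC,\cite{klamt,lin} however their profiles are obtained.

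One ternary mixture separates all three families from ThermoMerger. For $K>0$, let
\[
g_K(x)=\ln\sum_{i=1}^3e^{-Kx_i}-\ln(2+e^{-K}).
\]
It is analytic and convex, so it has margin 1.

\begin{theorem}\label{t:floor}
On $g_K$, the maximum error in $g$, and hence in $\ln\gamma$, obeys the bounds in Table~\ref{tab:floor}. Adding a combinatorial term $g^{\rm C}$ lowers a bound by at most $\max|g^{\rm C}|$.
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Family & Example & Maximum error on $g_K$\\
\hline
Projection & HANNA & at least $K/7-1$\\
UNIFAC & COGNAC & at least $K/9-1-\bar q$\\
Charge-ordered & original COSMO-RS, COSMO-SAC & at least $K/27-1-3\bar N$\\
Two bonds & ThermoMerger & can be made arbitrarily small\\
\hline
\end{tabular}
\caption{Proved error bounds. Here $\bar q$ and $\bar N$ are the mean surface area and the mean bond number of the three components.}
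\label{tab:floor}
\end{table}

The third row needs an entropy estimate that does not depend on the number of types. Its second part adapts the block approximations used in entropic optimal transport.\cite{carlier}

\begin{lemma}\label{l:cross}
Let $\pi$ be a probability density for $(X,Y)\in[0,1]^2$, with uniform marginals and bounded between positive constants. Put $\chi(u)=\pi(X\le u,Y>u)$, $\Lambda=\int_0^1\ln(1/\chi)$, and $I(\pi)=\iint\pi\ln\pi$. Then:

(i) $I(\pi)\ge\Lambda-2-\ln2$.

(ii) Some density $\pi'$ with uniform marginals has $I(\pi')\le\Lambda+\ln4$ and satisfies $\pi'(X\le s,Y>t)\le\pi(X\le s,Y>t)$ for all $s,t$.
\end{lemma}

\begin{proof}
Uniform marginals imply that $\chi$ is 1-Lipschitz and also equals $\pi(X>u,Y\le u)$. It is at least a constant times $u(1-u)$, so $\Lambda$ is finite.

(i) The kernel $\rho(s,t)=\exp(-|\int_s^tdu/\chi(u)|)/(2\chi(t))$ has $\int\rho(s,t)\,dt\le1$. Gibbs' inequality gives $I(\pi)\ge\iint\pi\ln\rho$. A point $u$ lies between $X$ and $Y$ with probability $2\chi(u)$, so the mean of $|\int_X^Ydu/\chi(u)|$ is 2. This proves (i).

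(ii) The maximal dyadic intervals $J$ with $\min_J\chi\ge|J|$ partition $(0,1)$ up to endpoints. Let $\pi'$ have density $1/|J|$ on each $J\times J$. The parent of $J$ contains a point where $\chi<2|J|$, so $\chi<4|J|$ on $J$. Hence $I(\pi')=\sum_J|J|\ln(1/|J|)\le\Lambda+\ln4$.

For $s\le t$, the mass $\pi'(X\le s,Y>t)$ vanishes unless $s$ and $t$ lie in one $J$. In that case it is at most
\[
|J|-(t-s)\le\chi(s)-(t-s)\le\pi(X\le s,Y>t).
\]
For $s>t$, exchange $X$ and $Y$, and note that both densities give $\{X\le s,Y>t\}$ exactly $s-t$ more mass than $\{X>s,Y\le t\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:floor}]
The last row follows from Theorem~\ref{t:range}. Let $c=\one/3$, and let $x^{(i)}$ have $1/9$ in position $i$ and $4/9$ elsewhere. Write $\langle g\rangle$ for the mean of $g$ over the three $x^{(i)}$, and $g^{\rm mid}$ for its mean over the three equimolar binaries. Bounding each sum of exponentials below by its largest term, except at $c$ where it is explicit, gives
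\begin{align}
\tfrac43g_K^{\rm mid}-g_K(c)&\ge K/3-\tfrac43\ln3,\label{e:t1}\\
\langle g_K\rangle-g_K(c)&\ge2K/9-\ln3,\label{e:t2}\\
2\langle g_K\rangle-g_K(c)&\ge K/9-2\ln3.\label{e:t3}
\end{align}
Let $\varepsilon$ be the largest error in $g$ at these seven compositions.

\emph{Projection models.} The Muggianu rule gives $\hat g(c)=\frac43\hat g^{\rm mid}$. By eq~\ref{e:t1}, $\frac73\varepsilon\ge K/3-\frac43\ln3$.

\emph{UNIFAC models.} Up to a linear term, $\hat g=-\sum_{i,a}x_iq_ip_{ia}\ln s_a(\theta)$, where each $s_a$ is linear with positive coefficients. Since $c/3\le x^{(j)}\le4c/3$, we have $\theta(x^{(j)})\ge\theta(c)/4$. Each $s_a$ at $x^{(j)}$ is thus at least a quarter of its value at $c$. The $x^{(j)}$ average to $c$, so $\langle\hat g\rangle\le\hat g(c)+\bar q\ln4$. By eq~\ref{e:t2}, $2\varepsilon\ge2K/9-\ln3-\bar q\ln4$.

\emph{Charge-ordered models.} We show that
\begin{equation}\label{e:hlawka}
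2\langle\hat g\rangle-\hat g(c)\le7\bar N .
\end{equation}
With eq~\ref{e:t3}, this gives $3\varepsilon\ge K/9-2\ln3-7\bar N$, as required.

By continuity, assume that all profiles are strictly positive. Allow unnormalized amounts $x$, whose plans have marginals $\sum_ix_iN_ip_i$ and mass $|\pi|=\sum_ix_iN_i$. Put
\[
\mathcal E(\pi)=\sum_{a,b}\pi_{ab}E_{ab},\qquad\mathcal F(x)=\min_\pi\{\mathcal E(\pi)+|\pi|\,I(\pi/|\pi|)\}.
\]
Then $\mathcal F(x)=2|x|\hat g(x/|x|)$ plus a linear function, where $|x|=\sum_ix_i$.

View a plan as a density on $[0,m]^2$, constant on unit cells, with the types in increasing order along $X$ and decreasing order along $Y$. Summation by parts and eq~\ref{e:monge} give
\begin{equation}\label{e:parts}
\mathcal E(\pi)=(\text{a linear function of }x)+\sum_{a,b=1}^{m-1}\mu_{ab}\,\pi(X\le a,Y>b),\qquad\mu_{ab}\ge0 .
\end{equation}
The sorted plan, which matches equal quantiles, minimizes all terms at once, with values $[\pi(X\le a)-\pi(Y\le b)]_+$. The minimum energy $U(x)$ is therefore a linear function plus a nonnegative combination of positive parts of linear functions. Hlawka's inequality\cite{hornich} for real numbers is equivalent to
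\[
(u+v)_++(u+w)_++(v+w)_+\le u_++v_++w_++(u+v+w)_+ .
\]
Let $\bar\pi$ be the sum of the four plans attaining $\mathcal F$ at $e_1,e_2,e_3$ and $\one$. It is a plan for $2\cdot\one$, and
\begin{equation}\label{e:ground}
\sum_iU(\one-e_i)\le\sum_iU(e_i)+U(\one)\le\mathcal E(\bar\pi).
\end{equation}

For a strictly positive plan with first marginal density $\nu$, define
\begin{gather*}
\chi_\pi(s)=\min_t\max\{\pi(X\le s,Y>t),\ \pi(X>s,Y\le t)\},\\
\Lambda(\pi)=\int\nu(s)\ln\frac{|\pi|}{\chi_\pi(s)}\,ds .
\end{gather*}
The function $\chi_\pi$ is homogeneous and nondecreasing in $\pi$. The minimum is attained when $t$ has the same quantile as $s$, so $\chi_\pi/|\pi|$ is the function in Lemma~\ref{l:cross} in quantile coordinates. Let $\bar\nu$ be the first marginal of $\bar\pi$, and put $L=\int\bar\nu\ln(3\bar N/\chi_{\bar\pi})$.

Apply Lemma~\ref{l:cross}(i) to the four optimal plans, each of which has $\chi\le\chi_{\bar\pi}$. Since $\sum_iN_i\ln(N_i/(3\bar N))\ge-3\bar N\ln3$, we obtain
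\begin{equation}\label{e:low}
\sum_i\mathcal F(e_i)+\mathcal F(\one)\ge\mathcal E(\bar\pi)+L-3\bar N\ln3-6\bar N(2+\ln2).
\end{equation}

Next, every strictly positive plan $\pi$ for $x$ satisfies $\mathcal F(x)\le\mathcal E(\pi)+\Lambda(\pi)+|\pi|\ln4$. Indeed, the density from Lemma~\ref{l:cross}(ii) has no greater energy by eq~\ref{e:parts}. Averaging it over cells preserves its energy and does not increase $I$. Apply this bound to $\pi_i$, the sum of $\bar\pi/6$ and the sorted plan for $\one-e_i$. This is a plan for $3x^{(i)}$, with $|\pi_i|\le4\bar N$ and $\chi_{\pi_i}\ge\chi_{\bar\pi}/6$. The three first marginals sum to $\frac32\bar\nu$, which has mass $9\bar N$. With eq~\ref{e:ground},
\begin{equation}\label{e:up}
\sum_i\mathcal F(3x^{(i)})\le\tfrac32[\mathcal E(\bar\pi)+L]+9\bar N\ln32 .
\end{equation}
Combine eqs~\ref{e:low} and~\ref{e:up}. The linear parts of $\mathcal F$ cancel, leaving
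\[
18\langle\hat g\rangle\le9\hat g(c)+9\bar N\,[2+\ln(64\sqrt3)].
\]
The bracket is less than 7, which proves eq~\ref{e:hlawka}.
\end{proof}

A positive floor $\varepsilon_0$ in Table~\ref{tab:floor} also gives a floor for solubility. At one test composition, some component $s$ with $0<x_s\le1/2$ has an error of at least $\varepsilon_0$ in $\ln\gamma_s$. Consider its dilution line through that point, and give the model the exact $\Phi$. If $\hat\alpha(x_s)\ge0$, the model has a saturation point below $1/2$ for every $\Phi>0$, whereas $S\to1$ as $\Phi\to0$. Otherwise, take $\Phi=-\hat\alpha(x_s)$. The model is then saturated at $x_s$, and $|\ln(S/x_s)|\ge\varepsilon_0/L_K$, where $L_K<\infty$ bounds $d\alpha/d\ln t$ for $g_K$. In both cases some predicted saturation point is wrong by at least $\min\{1/2,\varepsilon_0/L_K\}$ in $\ln S$, whatever the size of the network. By Proposition~\ref{p:rate}, the two-bond error can be made arbitrarily small for all $\Phi$ at once.

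\section{CONCLUSIONS}

We determined the exact range of statistical virtual-bond models. With two bonds per molecule, their limits are precisely the thermodynamically stable mixtures, and no other bond numbers have this property. This turns the MolMerger idea into a structure-only model that can represent solubility to any accuracy across solvent blends and temperatures. The binary projection of HANNA cannot do so. At bounded molecular size, neither can the UNIFAC equations of COGNAC or bonds governed by a single charge.

These results concern what a model can represent. They do not show that training on finite, noisy data finds the required parameters, or that ThermoMerger scores better on a benchmark. The ring uses many site types and large energies, which should not be read as physical bond strengths. The floors in Table~\ref{tab:floor} are worst-case bounds, and the second and third become positive only for very strongly non-ideal mixtures. A two-bond model approximates a miscibility gap without producing exact tie lines, and solvates and solid solutions are outside our setting. Training the model on the SC$^3$ splits is the natural next test.

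\section{ASSOCIATED CONTENT}
\noindent\textbf{Data Availability Statement}\\
No data or code were generated. All proofs are given in the text.

\end{document}
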